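\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{propB}{Proposition B}
\theoremstyle{definition}
\newtheorem*{notation}{Notation and terminology}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Finite cohomology for solvable groups]{A short proof of a finiteness
theorem for the cohomology of solvable groups of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a virtually torsion-free solvable group of finite rank. Kropholler
and Lorensen proved that a torsion-free $\Z G$-module of finite rank has finite
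homology and cohomology in every dimension, provided that no nonzero submodule
has its spectrum contained in that of $G$. We give a short proof of their
theorem. The condition on the module survives tensoring with the homology of a
torsion-free abelian normal subgroup, so the homological statement follows by
induction along a normal series. The cohomological statement is then deduced by
dimension shifting.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of the main theorem of
P.~H.~Kropholler and K.~Lorensen \cite{KL}, whose terminology we adopt. Thus a
solvable group has {\it finite rank} if it has finite abelian section rank, or,
equivalently, if all its elementary abelian sections are finite. The
{\it spectrum} of such a group consists of the primes $p$ for which the
quasicyclic group $C_{p^\infty}$ occurs as a section, and the group is
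{\it $\pi$-spectral} if all of these primes belong to the set $\pi$. The theorem
reads as follows.

\begin{thmA}{\rm (Kropholler and Lorensen \cite[Theorem A]{KL})}
Let $\pi$ be the spectrum of a virtually torsion-free solvable group $G$ of
finite rank. Let $A$ be a $\Z G$-module that is torsion-free of finite rank as
an abelian group, and in which no nonzero submodule has a $\pi$-spectral
additive group. Then, for every $n\geq 0$, the groups $H^n(G,A)$ and $H_n(G,A)$
are finite.
\end{thmA}

For any group $G$ and any set of primes $\pi$, we call a $\Z G$-module
{\it $\pi$-admissible} if it satisfies the conditions imposed on $A$ in
Theorem~A. Our proof rests on the following elementary property of these
modules, established in Section~2.

\begin{propB}
Let $G$ be any group, and let $P$ be a $\Z G$-module whose additive group is
torsion-free, of finite rank, and $\pi$-spectral. If $A$ is a $\pi$-admissible
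$\Z G$-module, then so are $\Hom(P,A)$ and $P\otimes A$.
\end{propB}

In Section~3, we use Proposition~B to factor out one abelian normal subgroup $N$
at a time. The assertion about $\Hom$ reduces the homology of $G$ to the case
where $N$ acts trivially. The assertion about $\otimes$ then shows that, for $N$
torsion-free, the $\Z[G/N]$-modules $H_q(N,A)\cong\Lambda^qN\otimes A$ again
satisfy the hypothesis on $A$. Cohomology requires no second analysis of the
group: we obtain it from the homology of $G$ with coefficients in the ring
$\Z G/{\rm Ann}(A)$.

The proof in \cite{KL} is organized differently. For $\Q\otimes A$ simple, it
uses Mal'cev's theorem on solvable linear groups and the structure of the
Fitting subgroup to find a nilpotent normal subgroup that acts trivially and has
a virtually abelian quotient. The homology of this subgroup, which may have
infinite torsion, is placed in a recursively defined class of modules, and a
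theorem on $\Ext$ and $\Tor$ over abelian groups \cite[Proposition A]{KL} is
proved and extended to that class. Near-splitting theorems for modules and for
groups are needed to reach general coefficients. The only other proof known to
us is that of Lorensen \cite{L}, who applies the same method to a larger class
of groups, not considered here. Our argument makes no reduction to simple
modules, and it dispenses with Mal'cev's theorem, the Fitting subgroup, the
auxiliary class, and near splittings. Of the theorem on $\Ext$ and $\Tor$, all
that remains is the easy special case proved directly as Lemma~3.1.

Several of our ingredients come from earlier work. Lemma~3.1 is a vanishing
result of the kind studied by D.~J.~S.~Robinson \cite{R1}, and its annihilator
argument is close to the one credited to him in \cite{KL}. The plan of proving
first that the groups have finite exponent, and the deduction of finiteness from
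this, are taken from \cite{KL}. Filtering a module by its fixed points under an
abelian normal subgroup is a standard device; V.~Ionin and R.~Mikhailov
\cite[Lemmas 3.7 and 3.8]{IM} have recently used the dual filtration, over a
field and for another purpose. What we add is the observation that the
hypothesis of Theorem~A is preserved at every stage of this process, together
with the passage from homology to cohomology.

We close the introduction by fixing our conventions and recording the textbook
facts that we need.

\begin{notation}
Unless otherwise specified, $\pi$ is any set of primes.

An abelian group is {\it bounded} if it has finite exponent. When applied to a
module, the terms bounded, torsion-free, finite rank, and $\pi$-spectral refer
to its additive group.

The functors $\Hom$, $\otimes$, and $\Lambda^q$ are taken over $\Z$, and groups
act on them diagonally. An abelian normal subgroup of $G$ is a $\Z G$-module
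under conjugation. We write $A^N$ for the set of elements of $A$ fixed by $N$,
and $H_qN$ for $H_q(N,\Z)$.

For $N\lhd G$, the {\it LHS spectral sequence} is the Lyndon-Hochschild-Serre
spectral sequence
\[
E^2_{pq}=H_p(G/N,H_q(N,A))\ \Longrightarrow\ H_{p+q}(G,A).
\]
We use it only to infer that each $H_n(G,A)$ is bounded, or finite, when each
$E^2_{pq}$ is.

A {\it standard series} in $G$ is a series $1=G_0\leq\dots\leq G_l=G$ of normal
subgroups of $G$ in which every factor is abelian and either finite or
torsion-free of finite rank.
\end{notation}

In the first proposition below, (i) is \cite[Theorem V.6.4]{B}, (ii) is a case
of the universal coefficient theorem, and (iii) results from applying the exact
functor $\Hom(-,D)$ to the standard chain complex.

\begin{proposition}
Let $G$ be a group, $N\lhd G$, and $B$ a $\Z G$-module.

\noindent (i) If $N$ is torsion-free abelian, then $H_qN$ is naturally
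isomorphic to the torsion-free group $\Lambda^qN$.

\noindent (ii) If $N$ acts trivially on $B$, and either $B$ or $H_{q-1}N$ is
torsion-free, then $H_q(N,B)\cong H_qN\otimes B$ as $\Z[G/N]$-modules.

\noindent (iii) If $D$ is a divisible abelian group with trivial $G$-action,
then
\[
H^n(G,\Hom(B,D))\cong\Hom(H_n(G,B),D).
\]
\end{proposition}

The second proposition is all the structure theory that we use. It is classical
(see \cite[Section 5.2]{LR}), but we include a proof. This relies on Schur's
theorem that a group whose center has finite index has a finite derived subgroup
\cite[10.1.4]{R2}, and on Minkowski's theorem that the finite subgroups of
${\rm GL}_r(\Q)$ have bounded order \cite{M}.

\begin{proposition}
Every virtually torsion-free solvable group $G$ of finite rank has a standard
series.
\end{proposition}

\begin{proof}
The largest torsion normal subgroup $\tau(G)$ of $G$ is finite. We prove the
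result for all solvable groups of finite rank with this property, by induction
on the Hirsch length. Since the derived series of $\tau(G)$ supplies the first
terms of a standard series, we may assume that $\tau(G)=1$ and $G\neq1$. Let $N$
be a maximal abelian normal subgroup. Then $N$ is torsion-free of some finite
rank $r\geq 1$, and it suffices to show that $T/N=\tau(G/N)$ is finite.

As a solvable torsion group, $T/N$ is locally finite. Put $C=C_T(N)$. Schur's
theorem, applied to the finitely generated subgroups of $C$, shows that $C'$ is
torsion. Hence $C'=1$, and $C=N$ by maximality. Thus $T/N$ embeds in
${\rm GL}_r(\Q)$, and it is finite by Minkowski's theorem.
\end{proof}

\section{Admissible modules}

This section contains the proof of Proposition~B. We start by expressing the
$\pi$-spectral condition in terms of denominators.

\begin{lemma}
(i) A subgroup $P$ of $\Q^r$ is $\pi$-spectral if and only if, for each prime
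$p\notin\pi$, only finitely many powers of $p$ divide denominators of
coordinates of elements of $P$.

\noindent (ii) If $P_1$ and $P_2$ are $\pi$-spectral torsion-free abelian groups
of finite rank, then so is $P_1\otimes P_2$.
\end{lemma}

\begin{proof}
If infinitely many powers of $p$ occur, then the $p$-component of
$(P+\Z^r)/\Z^r$ is an infinite subgroup of $(C_{p^\infty})^r$, and so it
contains a copy of $C_{p^\infty}$. If only finitely many occur, then
$\Z_{(p)}\otimes P$ is finitely generated over the local ring $\Z_{(p)}$. This
property of $P$ passes to its sections, and $C_{p^\infty}$ lacks it. Hence (i)
holds. Statement (ii) follows: if $P_1\leq\Q^r$ and $P_2\leq\Q^s$, then
$P_1\otimes P_2\leq\Q^{rs}$, and its coordinates are sums of products of a
coordinate from $P_1$ and one from $P_2$.
\end{proof}

Plainly, submodules of a $\pi$-admissible module $A$ are $\pi$-admissible. So is
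$\Q\otimes A$, because each of its nonzero submodules meets $A$ nontrivially.
With these remarks in hand, we can prove the proposition.

\begin{proof}[{\bf Proof of Proposition B}]
Identify the additive group of $P$ with a group satisfying
$\Z^r\leq P\leq\Q^r$. Restriction to $\Z^r$ embeds the abelian group $\Hom(P,A)$
in $A^r$, so $\Hom(P,A)$ is torsion-free of finite rank. Let $W$ be a
$\pi$-spectral submodule of $\Hom(P,A)$. By Lemma~2.1(ii), the image of the
evaluation map $W\otimes P\to A$ is a $\pi$-spectral submodule of $A$. This
image is therefore zero, which means that $W=0$. Thus $\Hom(P,A)$ is
$\pi$-admissible.

Now let $E$ be the subgroup of $\Q$ generated by the coordinates of all the
elements of $P$, with $G$ acting trivially, and set $P^*=\Hom(P,E)$. The
additive group of $P^*$ embeds in $E^r$, so it is torsion-free of finite rank
and, by Lemma~2.1(i), $\pi$-spectral. Consider the $\Z G$-module homomorphism
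\[
P\otimes A\longrightarrow\Hom(P^*,\Q\otimes A),\qquad
x\otimes a\longmapsto\bigl(\phi\mapsto\phi(x)\otimes a\bigr).
\]
It is injective, since evaluating at the $r$ coordinate functions, which lie in
$P^*$, recovers the inclusion $P\otimes A\to\Q^r\otimes A$. Its target is
$\pi$-admissible by the first paragraph. Hence $P\otimes A$ is $\pi$-admissible.
\end{proof}

\section{Homology and cohomology}

In this section we prove Theorem~A, showing in turn that the homology is
bounded, that the cohomology is bounded, and that both are finite. We first
dispose of abelian groups acting without fixed points.

\begin{lemma}
Let $N$ be an abelian group and $C$ a torsion-free $\Z N$-module of finite rank
with $C^N=0$. Then $H_q(N,C)$ is bounded for $q\geq0$.
\end{lemma}

\begin{proof}
Put $V=\Q\otimes C$, so that $V^N=0$. Let $S$ and $J$ be the images in
$\End_{\Q}(V)$ of $\Q N$ and of its augmentation ideal, respectively. If
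$s\in S$ and $Js=0$, then $sV\subseteq V^N$, whence $s=0$. But $S$ is a
commutative Artinian ring, so each of its proper ideals has a nonzero
annihilator. Therefore $1\in J$. Clearing denominators, we find an element $u$
of the augmentation ideal of $\Z N$ that acts on $C$ as multiplication by a
positive integer $m$. Because $\Z N$ is commutative, multiplication by $u$ in
either variable induces the same endomorphism of
$H_q(N,C)=\Tor_q^{\Z N}(\Z,C)$. As $u$ annihilates $\Z$, we conclude that
$mH_q(N,C)=0$.
\end{proof}

The next result is the main step.

\begin{proposition}
Let $G$ be a $\pi$-spectral group with a standard series. If $A$ is a
$\pi$-admissible $\Z G$-module, then $H_n(G,A)$ is bounded for $n\geq0$.
\end{proposition}

\begin{proof}
We induct on the length of the series. If $G=1$, then every cyclic subgroup of
$A$ is a $\pi$-spectral submodule, and so $A=0$. Otherwise, let $N=G_1$; the
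proposition then holds for $G/N$.

Define $\Z G$-submodules $A_i$ of $A$ by
\[
A_0=0,\qquad A_{i+1}/A_i=(A/A_i)^N.
\]
An element of a torsion-free module is fixed as soon as a positive multiple of
it is fixed. Hence every $A/A_i$ is torsion-free. Since $A$ has finite rank, it
follows that $A_{c+1}=A_c$ for some $c$. In view of the long exact homology
sequence, it suffices to prove the conclusion for $C=A/A_c$ and for the factors
$B_i=A_i/A_{i-1}$, where $1\leq i\leq c$. As $C^N=0$, the module $C$ is taken
care of by Lemma~3.1 and the LHS spectral sequence.

We claim that each $B_i$ is $\pi$-admissible. This is true of the submodule
$B_1$ of $A$. For $i\geq1$ and $a\in A_{i+1}$, define $\theta_a:N\to B_i$ by
\[
\theta_a(x)=(x-1)a+A_{i-1}.
\]
This map is a homomorphism, because $(x-1)(y-1)a\in A_{i-1}$ for $x,y\in N$, and
it vanishes precisely when $a\in A_i$. Moreover,
$\theta_{ga}(x)=g\theta_a(g^{-1}xg)$ for $g\in G$. Thus $a\mapsto\theta_a$
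induces a $\Z G$-module embedding
\[
B_{i+1}\hookrightarrow\Hom(N,B_i).
\]
If $N$ is finite, the target is zero. If $N$ is torsion-free and $B_i$ is
$\pi$-admissible, the target is $\pi$-admissible by Proposition~B. The claim
follows.

Finally, let $B$ be one of the $B_i$. Since $N$ acts trivially on $B$, the LHS
spectral sequence for $B$ has
\[
E^2_{pq}\cong H_p(G/N,\,H_qN\otimes B).
\]
If $N$ is finite and $q>0$, then $H_qN$ is finite, so $E^2_{pq}$ is bounded. In
all other cases, $H_qN$ is $\Z$ or an exterior power of the torsion-free group
$N$. It is then torsion-free and, being $\Z$ or a quotient of $N^{\otimes q}$,
of finite rank and $\pi$-spectral. By Proposition~B, the $\Z[G/N]$-module
$H_qN\otimes B$ is $\pi$-admissible, and so $E^2_{pq}$ is bounded by the
inductive hypothesis. Therefore $H_n(G,B)$ is bounded for $n\geq0$.
\end{proof}

We pass to cohomology by dimension shifting. For this purpose, it is convenient
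to allow all the modules that are annihilated by the annihilator of $A$,
whatever their rank or torsion.

\begin{proposition}
Let $G$ and $A$ be as in Proposition~3.2, and let $R$ be the image of $\Z G$ in
$\End_{\Z}(A)$. Then $H^n(G,M)$ is bounded for every $R$-module $M$ and every
$n\geq0$. In particular, $H^n(G,A)$ is bounded.
\end{proposition}

\begin{proof}
Let $X$ be the additive group of $R$, made into a $\Z G$-module by the rule
$g\cdot r=rg^{-1}$. It is torsion-free of finite rank, since it embeds in
$\End_{\Q}(\Q\otimes A)$. To see that it is $\pi$-admissible, let $W$ be a
$\pi$-spectral submodule. As $(wg^{-1})(ga)=wa$, the evaluation map
$W\otimes A\to A$ factors through $H_0(G,W\otimes A)$. This group is bounded by
Propositions~B and~3.2, whereas $A$ is torsion-free. Hence $WA=0$; that is,
$W=0$. Proposition~3.2 now shows that $H_n(G,X)$ is bounded for $n\geq0$.

Given an $R$-module $M$, choose a divisible abelian group $D$ containing its
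additive group. Make $I=\Hom(R,D)$ into an $R$-module by setting
$(sf)(r)=f(rs)$. Then $v\mapsto(r\mapsto rv)$ embeds $M$ in $I$ as an
$R$-submodule. As a $\Z G$-module, $I$ is $\Hom(X,D)$, with $G$ acting trivially
on $D$. Thus $H^n(G,I)$ is bounded for $n\geq 0$, by Proposition~1.1(iii). Since
$I/M$ is again an $R$-module, the exact sequence
\[
H^{n-1}(G,I/M)\longrightarrow H^n(G,M)\longrightarrow H^n(G,I),
\]
whose first term is zero for $n=0$, yields the result by induction on $n$.
\end{proof}

To convert boundedness into finiteness, we need one more well-known fact.

\begin{lemma}
If $G$ has a standard series and $F$ is a finite $\Z G$-module, then $H_n(G,F)$
and $H^n(G,F)$ are finite for $n\geq0$.
\end{lemma}

\begin{proof}
By Proposition~1.1(iii), with $D=\Q/\Z$ and $B=\Hom(F,D)$, we need only consider
homology. The LHS spectral sequence reduces this to the cases where $G$ is
finite or torsion-free abelian of finite rank. The former case is clear. In the
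latter, $K=C_G(F)$ has finite index, and $H_q(K,F)\cong\Lambda^qK\otimes F$ is
finite because $\Lambda^qK$ is torsion-free of finite rank. The LHS spectral
sequence for $K\lhd G$ completes the proof.
\end{proof}

The theorem now follows in a few lines.

\begin{proof}[{\bf Proof of Theorem A}]
By Proposition~1.2, $G$ has a standard series. Fix $n\geq0$. Propositions~3.2
and~3.3 provide a positive integer $m$ that annihilates both $H_n(G,A)$ and
$H^n(G,A)$. The long exact sequences arising from
\[
0\longrightarrow A\stackrel{m}{\longrightarrow}A\longrightarrow A/mA
\longrightarrow0
\]
therefore embed these groups in $H_n(G,A/mA)$ and $H^n(G,A/mA)$, respectively.
Since $A$ is torsion-free of finite rank, $A/mA$ is finite, and so the last two
groups are finite by Lemma~3.4.
\end{proof}

\begin{thebibliography}{8}

\bibitem[{\bf 1}]{B}{\sc K. S. Brown.} {\it Cohomology of Groups}
(Springer, 1982).

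\bibitem[{\bf 2}]{IM}{\sc V. Ionin} and {\sc R. Mikhailov.} On the hidden life
of solvable groups. Preprint (2026), arXiv:2612.17903.

\bibitem[{\bf 3}]{KL}{\sc P. H. Kropholler} and {\sc K. Lorensen.} The
cohomology of virtually torsion-free solvable groups of finite rank.
{\it Trans. Amer. Math. Soc.} {\bf 367} (2015), 6441--6459; arXiv:1303.5005.

\bibitem[{\bf 4}]{LR}{\sc J. C. Lennox} and {\sc D. J. S. Robinson.} {\it The
Theory of Infinite Soluble Groups} (Oxford, 2004).

\bibitem[{\bf 5}]{L}{\sc K. Lorensen.} Torsion cohomology for solvable groups of
finite rank. arXiv:1406.3731 (2014).

\bibitem[{\bf 6}]{M}{\sc H. Minkowski.} Zur Theorie der positiven quadratischen
Formen. {\it J. Reine Angew. Math.} {\bf 101} (1887), 196--202.

\bibitem[{\bf 7}]{R1}{\sc D. J. S. Robinson.} The vanishing of certain homology
and cohomology groups. {\it J. Pure Appl. Algebra} {\bf 7} (1976), 145--167.

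\bibitem[{\bf 8}]{R2}{\sc D. J. S. Robinson.} {\it A Course in the Theory of
Groups}, Second Edition (Springer, 1996).

\end{thebibliography}

\end{document}
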